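\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathtools,hyperref}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bxi}{\boldsymbol{\xi}}

\title{Arbitrarily Many Algebraic Limit Cycles\\ in a Fixed Reversible Reaction Network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

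\begin{abstract}
Hilbert's 16th problem for algebraic limit cycles asks for a bound on their number in terms of the degree of the system. It is shown that no such bound exists in dimension three, even if only stable hyperbolic cycles are counted and the system is required to be a reversible mass-action system. More precisely, one explicit reversible network with three species has any prescribed number of stable algebraic limit cycles, or more, for suitable rate coefficients. The same holds for a fixed network with more species whose reactions are all reversible, bimolecular and mass-conserving. With six species, a single reversible system is constructed that has infinitely many hyperbolic algebraic limit cycles. The cycles are obtained from trigonometric polynomial solutions of an equation of Ince type and from Picard's solutions of the sixth Painlev\'e equation. They are carried into reversible networks by exact rational transformations.
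\end{abstract}

\section{Introduction}
\label{sec:1}

Under mass-action kinetics, the sustained oscillations of a chemical reaction network are limit cycles of a polynomial dynamical system. Most limit cycles are transcendental curves. Those that are algebraic can be described exactly, and algebraic geometry can be used to count them. Llibre, Ram\'irez and Sadovskaia~\cite{LRS} asked whether the number of algebraic limit cycles of a planar system is bounded in terms of its degree. The corresponding counting problem for networks with two species was taken up by Craciun and Erban~\cite{CE} and by Plesa, Erban, Gasull and Craciun~\cite{PEGC}. In this paper we ask whether the size of a network limits the number of its algebraic limit cycles once a third species is allowed, and we show that it does not.

The planar constructions start from a curve. Winkel~\cite{Winkel} and Christopher~\cite{Christopher} turned the ovals of a regular algebraic curve into limit cycles of a vector field whose degree is comparable to that of the curve. By Harnack's theorem, a curve of degree $n$ can have
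\begin{equation}
M(n)=\frac{(n-1)(n-2)}{2}+\frac{1+(-1)^n}{2}
\end{equation}
ovals, and no more. Let $H_a(N,n)$ be the supremum of the number of algebraic limit cycles over polynomial systems of degree at most $n$ in $\R^N$. Let $H_a^c(N,n)$ and $H_{a,r}^c(N,n)$ be the suprema over chemical and over reversible chemical systems, with the cycles lying in the positive orthant. It was proved in~\cite{PEGC} that, for $n\ge4$,
\[
H_a^c(2,n)\ge \frac{(n-1)(n-2)}{2},\qquad H_{a,r}^c(2,n)\ge M(n-3).
\]

There are also finiteness results in the plane. By the theory of Darboux and Jouanolou~\cite{Jouanolou}, each planar system has finitely many algebraic limit cycles. For $n\ge2$ they lie on at most $n(n+1)/2-1$ irreducible curves~\cite{Cofactor}, although the degrees of these curves are unbounded already for $n=3$~\cite{LZ}. A recent preprint~\cite{OpenAI} bounds the number of all planar limit cycles in terms of $n$, which gives $H_a(2,n)<\infty$.

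In three or more dimensions, polynomial systems can have infinitely many limit cycles~\cite{FLP}, and homoclinic tangencies can produce infinitely many stable ones~\cite{Newhouse}. These mechanisms give no reason for the cycles to be algebraic. Constructions that start from a prescribed curve do give algebraic cycles, but they tie the degree of the curve to that of the system, and so give a bounded number in each degree. Likewise, in the explicit networks with $m$ stable limit cycles of Erban and Kang~\cite{EK}, either the number of species or the order of the reactions grows linearly with $m$. To our knowledge, it has not been known whether $H_a(N,n)$ is finite for $N\ge3$.

We prove that
\begin{equation}
\label{eq:main}
H_a(3,39)=H_a^c(3,42)=H_{a,r}^c(3,157)=\infty,
\end{equation}
and that this remains true if only stable hyperbolic cycles are counted. In the reversible case the network is fixed, and only its rate coefficients depend on the required number of cycles. By~\cite{OpenAI}, which is not used in our proofs, three is the least possible number of species. We also reach the least possible degree: a fixed reversible bimolecular network has the same property. Finally, we show that even the finiteness statement for an individual system fails with six species. Table~\ref{tab:1} collects these results.

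\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|l|l|}
\hline
Class of systems & $N$ & $n$ & Algebraic limit cycles & Reference\\
\hline\hline
reversible & $2$ & $\ge4$ & $M(n-3)$ attained & \cite{PEGC}\\
polynomial & $2$ & any & bounded in terms of $n$ & \cite{OpenAI}\\
\hline\hline
polynomial & $3$ & $39$ & arbitrarily many, stable & Theorem~\ref{th:poly}\\
chemical & $3$ & $42$ & arbitrarily many, stable & Corollary~\ref{cor:poly}\\
reversible & $3$ & $157$ & arbitrarily many, stable & Theorem~\ref{th:three}\\
reversible, mass-conserving & fixed & $2$ & arbitrarily many, stable & Theorem~\ref{th:bi}\\
reversible & $6$ & fixed & infinitely many & Theorem~\ref{th:infinite}\\
\hline
\end{tabular}
\caption{\it Algebraic limit cycles of systems with $N$ variables and degree at most $n$. The last five rows are proved in this paper. In the mass-conserving case, the cycles are counted in one stoichiometric class.}
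\label{tab:1}
\end{table}

The proof of~\eqref{eq:main} uses a familiar feature of subharmonic locking. If an oscillator completes one turn during $K$ turns of a clock, then two identical copies of it can lock to the clock with $K$ different phase lags. The difficulty is to make the locked motion both algebraic and attracting, with a degree of the system that is independent of $K$. We do this by adding damping to an equation of Ince~\cite{MW} that has trigonometric polynomial solutions of degree $K$. Polynomial solutions of a related Heun equation were used to describe phase locking in Josephson junctions in~\cite{BT}, and a large integer coefficient is also the source of the high-degree planar cycles in~\cite{LZ}. A second difficulty is that adding slow reverse reactions to a network, the usual way of making it reversible, need not preserve algebraicity. We use an exact inversion instead.

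Section~\ref{sec:2} contains the definitions. In Section~\ref{sec:3} we construct the polynomial systems, and in Section~\ref{sec:4} we transfer them to reversible networks. Section~\ref{sec:5} gives the system with infinitely many algebraic limit cycles. Section~\ref{sec:6} describes the limitations of the results and some open problems.

\section{Preliminaries}
\label{sec:2}

\textbf{Notation}. We write $\R^N_>$ for the positive orthant, $\be_1,\ldots,\be_N$ for the standard basis, and $\one=(1,\ldots,1)$. For $\gamma\in\Z_{\ge}^N$ we set $|\gamma|=\sum_i\gamma_i$ and $\bx^\gamma=\prod_i x_i^{\gamma_i}$. The imaginary unit is $\ii$.

A \emph{dynamical system} (DS) is a system
\begin{equation}
\label{eq:DS}
\frac{\dd x_i}{\dd t}=f_i(\bx)=\sum_{|\gamma|\le n}a_{i,\gamma}\,\bx^\gamma,\qquad i=1,\ldots,N,
\end{equation}
with real coefficients. It is a \emph{chemical dynamical system} (CDS) if $a_{i,\gamma}\ge0$ whenever $\gamma_i=0$. These are exactly the systems generated by reaction networks under mass-action kinetics~\cite[Lemma~1]{EK}. A CDS is \emph{reversible} if it is generated by a network that contains the reverse of each of its reactions.

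\subsection{Algebraic cycles}

\begin{definition}[\textbf{Algebraic limit cycle}]
A \emph{cycle} is the image of a non-constant periodic solution. It is a \emph{limit cycle} if it has a neighborhood that contains no other cycle. It is \emph{algebraic} if it is contained in a real algebraic set of dimension one.
\end{definition}

\begin{definition}[\textbf{Hyperbolicity and stability}]
The \emph{multipliers} of a cycle are the eigenvalues of the derivative of its first-return map. The cycle is \emph{hyperbolic} if no multiplier has modulus $1$, and \emph{stable hyperbolic} if all multipliers have modulus less than $1$.
\end{definition}

Every hyperbolic cycle is a limit cycle. A semialgebraic set has the same dimension as its Zariski closure, and semialgebraic bijections preserve dimension~\cite[Section~2.8]{BCR}. Hence a cycle is algebraic as soon as it lies in a \emph{semialgebraic} set of dimension one, and we have the following lemma.

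\begin{lemma}
\label{lem:transfer}
Let $\Phi:\mathbb U\to\mathbb V$ be a rational map that is a diffeomorphism between open semialgebraic subsets of $\R^N$. Let $\bff,\bg$ be vector fields such that $D\Phi\,\bg$ is a positive multiple of $\bff\circ\Phi$ at each point of $\mathbb U$. Then $\Phi$ maps the cycles of $\bg$ in $\mathbb U$ bijectively to the cycles of $\bff$ in $\mathbb V$. Corresponding cycles have the same multipliers, and one is algebraic if and only if the other is.
\end{lemma}

\begin{proof}
The map $\Phi$ preserves oriented orbits, so it conjugates the return maps. Both $\Phi$ and $\Phi^{-1}$ are semialgebraic.
\end{proof}

\subsection{The cross-stencil network}

The next definition and lemma are the $N$-species versions of those in~\cite[Section~5]{PEGC}.

\begin{definition}[\textbf{Cross-stencil network}]
The reversible network $\mathcal R_{N,n}$ has species $X_1,\ldots,X_N$ and reactions
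\begin{equation}
\sum_{j=1}^N\gamma_jX_j\;\xrightleftharpoons[k^-_{i,\gamma}]{k^+_{i,\gamma}}\;X_i+\sum_{j=1}^N\gamma_jX_j,\qquad |\gamma|\le n-1,\quad i=1,\ldots,N.
\end{equation}
\end{definition}

\begin{lemma}
\label{lem:stencil}
The \emph{DS}~\eqref{eq:DS} is generated by $\mathcal R_{N,n}$, with positive rate coefficients, if and only if
\begin{equation}
\label{eq:stencil}
\begin{aligned}
a_{i,\gamma}&>0 &&\text{when }\gamma_i=0,\ |\gamma|<n,\\
a_{i,\gamma}&=0 &&\text{when }\gamma_i=0,\ |\gamma|=n,\\
a_{i,\gamma}&<0 &&\text{when }\gamma_i>0,\ |\gamma|=n.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
The network gives $a_{i,\gamma}=k^+_{i,\gamma}-k^-_{i,\gamma-\be_i}$. The first term is present exactly when $|\gamma|<n$, and the second exactly when $\gamma_i>0$. Each rate coefficient occurs in only one of these equations, and every real number is a difference of two positive numbers.
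\end{proof}

\section{Dynamical systems with arbitrarily many algebraic limit cycles}
\label{sec:3}

\subsection{An algebraic subharmonic oscillation}

For an integer $K\ge1$ and real parameters $\alpha,\beta,\lambda$, consider the linear equation
\begin{equation}
\label{eq:Ince}
w''+(\alpha+\beta\sin s)\,w'+(\lambda-K\beta\cos s)\,w=0.
\end{equation}
For $\alpha=0$ it is of the type studied by Ince, whose finite Fourier series solutions are classical~\cite[Chapter~7]{MW}. We need such a solution with positive damping $\alpha$.

\begin{lemma}
\label{lem:Ince}
Let $\mathcal T_K$ be the space of real trigonometric polynomials of degree at most $K$. Every neighborhood of $(0,0,K^2,\sin Ks)$ in $\R^3\times\mathcal T_K$ contains a point $(\alpha,\beta,\lambda,w)$ with $\alpha>0$ that satisfies~\eqref{eq:Ince}.
\end{lemma}

\begin{proof}
Put $L_{\alpha,\beta}w=w''+(\alpha+\beta\sin s)w'-K\beta\cos s\,w$ and $E_j=e^{\ii js}$. Then
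\begin{equation}
\label{eq:tri}
L_{\alpha,\beta}E_j=(-j^2+\ii\alpha j)E_j-\frac\beta2(K-j)E_{j+1}-\frac\beta2(K+j)E_{j-1}.
\end{equation}
Thus the real operator $L_{\alpha,\beta}$ preserves $\mathcal T_K$.

The operator $L_{0,\beta}$ also preserves the subspace of odd functions in $\mathcal T_K$. On this subspace, $-K^2$ is a simple eigenvalue of $L_{0,0}$, with eigenfunction $\sin Ks$. Hence, for small $\beta>0$, the operator $L_{0,\beta}$ has a real eigenpair arbitrarily close to $(-K^2,\sin Ks)$. Fix such a $\beta$.

By~\eqref{eq:tri}, the matrix of $L_{0,\beta}$ in the basis $E_{-K},\ldots,E_K$ is real and tridiagonal. The products of its opposite off-diagonal entries are
\[
\tfrac14\beta^2(K-j)(K+j+1)>0,\qquad -K\le j<K.
\]
It is therefore similar to a symmetric tridiagonal matrix with non-zero off-diagonal entries, and all its eigenvalues are simple. So the chosen eigenvalue is simple on the whole of $\mathcal T_K$. By the implicit function theorem, the eigenpair continues to a real eigenpair $(-\lambda,w)$ of $L_{\alpha,\beta}$ for all small $\alpha>0$.
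\end{proof}

We now pass to polar coordinates. Define
\begin{equation}
\label{eq:R}
R(s,\theta)=K\cos^2\theta+(\alpha+\beta\sin s)\sin\theta\cos\theta+\Big(\frac\lambda K-\beta\cos s\Big)\sin^2\theta.
\end{equation}
This function has period $2\pi$ in $s$ and period $\pi$ in $\theta$. The integer $K$ occurs only in its coefficients.

\begin{lemma}
\label{lem:lock}
Let $m\ge1$ and $K=2m+1$. One can choose $\alpha>0$, $\beta$, $\lambda$ and a solution $w\in\mathcal T_K$ of~\eqref{eq:Ince} such that $R>0$ everywhere and the following statements hold.
\begin{itemize}
\item[\emph{(i)}] We have $w'+\ii Kw=\rho\, e^{\ii\Theta}$ with $\rho>0$, where $\Theta'(s)=R(s,\Theta(s))$ and $\Theta(s+2\pi)=\Theta(s)+2\pi K$.
\item[\emph{(ii)}] Let $\sigma=\Theta^{-1}$. For each $j\in\Z$, the function $s=\sigma(\theta-j\pi)$ solves
\begin{equation}
\label{eq:clock}
\frac{\dd s}{\dd\theta}=\frac1{R(s,\theta)}.
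\end{equation}
Along this solution, the flow of~\eqref{eq:clock} over any $\theta$-interval of length $2\pi K$ has derivative $e^{-2\pi\alpha}$ with respect to the initial value.
\item[\emph{(iii)}] The functions
\[
r_j(\theta)=\tan\frac{\sigma(\theta)-\sigma(\theta-j\pi)}2,\qquad j=1,\ldots,m,
\]
take values in pairwise disjoint compact subintervals of $(0,1)$, and the arguments of the tangent lie in $(0,\pi/4)$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:Ince}, we may take $R$ uniformly close to $K$, and $w'+\ii Kw$ uniformly close to $Ke^{\ii Ks}$. The latter function then has no zeros and has winding number $K$. Substitution into~\eqref{eq:Ince} gives $\Theta'=R(s,\Theta)$, which proves (i), and
\[
\frac{\rho'}{\rho}=\Big(K-\frac\lambda K+\beta\cos s\Big)\sin\Theta\cos\Theta-(\alpha+\beta\sin s)\cos^2\Theta.
\]
Comparing with~\eqref{eq:R}, we find that
\begin{equation}
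\label{eq:Rtheta}
R_\theta(s,\Theta(s))=-\alpha-\beta\sin s-2\rho'/\rho.
\end{equation}

The first assertion of (ii) follows from (i) and the $\pi$-periodicity of $R$ in $\theta$. When $\theta$ increases by $2\pi K$, the variable $s$ increases by $2\pi$. The logarithm of the derivative of the flow is therefore
\[
-\int\frac{R_s}{R^2}\,\dd\theta=-\int_0^{2\pi}\frac{R_s}{R}(s,\Theta(s))\,\dd s=\int_0^{2\pi}R_\theta(s,\Theta(s))\,\dd s=-2\pi\alpha.
\]
Here the second equality holds because $R_s/R+R_\theta$ is the derivative of the periodic function $\log R(s,\Theta(s))$, and the third follows from~\eqref{eq:Rtheta}.

Finally, $\sigma'=1/R$ is uniformly close to $1/K$. So the argument of the tangent in (iii) is uniformly close to $j\pi/(2K)$. These $m$ numbers are distinct and lie in $(0,\pi/4)$.
\end{proof}

\subsection{Construction of the vector field}

Fix $m$ and the data of Lemma~\ref{lem:lock}. We place two copies of~\eqref{eq:clock}, with a common variable $\theta$, on a thickened torus in $\R^3$. In coordinates $(\eta_1,\eta_2,\eta_3)$, define the real polynomials
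\begin{gather*}
U=\eta_3,\qquad V=\eta_1^2+\eta_2^2-2,\qquad r=U^2+V^2,\\
Q_1+\ii P_1=\eta_1+\ii\eta_2,\qquad Q_2+\ii P_2=(\eta_1+\ii\eta_2)(1-\ii r).
\end{gather*}
The set $\mathbb U=\{0<r<1\}$ is diffeomorphic to $(\R/2\pi\Z)^2\times(0,1)$, with coordinates
\[
\varphi=\arg(\eta_1+\ii\eta_2),\qquad\theta=\arg(V+\ii U),\qquad r.
\]
We also introduce a parameter $0\le\delta\le1/2$, whose purpose is to create the equilibrium needed in Section~\ref{sec:4}. Put $\xi_k=1+\delta\eta_k$ for $k=1,2,3$, and
\begin{equation}
\label{eq:pquv}
p_i=\xi_3P_i,\qquad q_i=Q_i,\qquad u_i=\xi_iU,\qquad v=\xi_3V,\qquad i=1,2.
\end{equation}
On $\mathbb U$ we have $|\eta_k|<2$ and hence $\xi_k>0$. So the angles
\[
s_i=2\arg(q_i+\ii p_i),\qquad\theta_i=\arg(v+\ii u_i)
\]
are defined on $\mathbb U$. Consider the one-forms
\begin{equation}
\label{eq:omega}
\omega_i=(p_i^2+q_i^2)^2(u_i^2+v^2)\big(\dd\theta_i-R(s_i,\theta_i)\,\dd s_i\big),\qquad i=1,2.
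\end{equation}
They extend to polynomial forms on $\R^3$. Explicitly,
\begin{equation}
\label{eq:omega2}
\begin{aligned}
\omega_i&=(p_i^2+q_i^2)^2(v\,\dd u_i-u_i\,\dd v)-2S_i\,(q_i\,\dd p_i-p_i\,\dd q_i),\\
S_i&=(p_i^2+q_i^2)\Big(Kv^2+\alpha u_iv+\frac\lambda Ku_i^2\Big)+\beta\big(2p_iq_iu_iv-(q_i^2-p_i^2)u_i^2\big).
\end{aligned}
\end{equation}
Define the vector field $\bff_\delta$ by
\begin{equation}
\label{eq:field}
\omega_1\wedge\omega_2=\xi_3\,\iota_{\bff_\delta}(\dd\eta_1\wedge\dd\eta_2\wedge\dd\eta_3).
\end{equation}
In other words, $\bff_\delta$ is the cross product of the coefficient vectors of $\omega_1$ and $\omega_2$, divided by $\xi_3$. In particular, both forms vanish on $\bff_\delta$.

\begin{lemma}
\label{lem:star}
For $0<\delta\le1/2$, the field $\bff_\delta$ is polynomial of degree at most $39$. In the affine coordinates $\bxi=(\xi_1,\xi_2,\xi_3)$ it has the form $c\,\bxi+O(\|\bxi\|^2)$ with $c>0$.
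\end{lemma}

\begin{proof}
On the plane $\xi_3=0$ we have $p_i=v=0$, $\dd p_i=P_i\,\dd\xi_3$ and $\dd v=V\,\dd\xi_3$. By~\eqref{eq:omega2}, both $\omega_1$ and $\omega_2$ are multiples of $\dd\xi_3$ at each point of this plane. So the coefficients of $\omega_1\wedge\omega_2$ are divisible by $\xi_3$, and $\bff_\delta$ is polynomial.

The degrees of $p_1,q_1,p_2,q_2,u_i,v$ are $2,1,6,5,2,3$, respectively. Hence the coefficients of $\omega_1$ and $\omega_2$ have degrees at most $12$ and $28$, and $\deg\bff_\delta\le12+28-1=39$.

The point $\bxi=\mathbf0$ is $\eta_1=\eta_2=\eta_3=-1/\delta$, where $U$, $V$, $Q_1=\eta_1$ and $Q_2=(1+r)\eta_1$ are all non-zero. Let $c_i$ be the value of $Q_i^4UV$ at this point, so that $c_1c_2>0$. Since $S_i=O(\|\bxi\|^2)$ and
\[
v\,\dd u_i-u_i\,\dd v=UV(\xi_3\,\dd\xi_i-\xi_i\,\dd\xi_3)+\xi_i\xi_3(V\,\dd U-U\,\dd V),
\]
we have $\omega_i=c_i(\xi_3\,\dd\xi_i-\xi_i\,\dd\xi_3)+O(\|\bxi\|^2)$. Therefore
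\[
\omega_1\wedge\omega_2=c_1c_2\,\xi_3\,(\xi_1\,\dd\xi_2\wedge\dd\xi_3+\xi_2\,\dd\xi_3\wedge\dd\xi_1+\xi_3\,\dd\xi_1\wedge\dd\xi_2)+O(\|\bxi\|^3).
\]
The remainder is also divisible by $\xi_3$, and the claim follows with $c=\delta^3c_1c_2$.
\end{proof}

\begin{lemma}
\label{lem:cycles}
For every sufficiently small $\delta\ge0$, the field $\bff_\delta$ has at least $m$ stable hyperbolic algebraic limit cycles in $\mathbb U$.
\end{lemma}

\begin{proof}
First let $\delta=0$. Then $\theta_1=\theta_2=\theta$, $s_1=2\varphi$ and $s_2=2\varphi-2\arctan r$. Using $\dd r\wedge\dd\theta=2\,\dd V\wedge\dd U$ and $\dd\varphi\wedge\dd V=-2\,\dd\eta_1\wedge\dd\eta_2$, we obtain
\[
\dd s_1\wedge\dd s_2\wedge\dd\theta=\frac{16}{1+r^2}\,\dd\eta_1\wedge\dd\eta_2\wedge\dd\eta_3.
\]
Thus $(s_1,s_2,\theta)$ are local coordinates on $\mathbb U$. Since $R>0$, the form $\omega_1\wedge\omega_2\wedge\dd\theta$ is a positive multiple of this three-form. By~\eqref{eq:field}, $\dd\theta/\dd t>0$ on $\mathbb U$. Taking $\theta$ as the independent variable, the orbits of $\bff_0$ are given by the uncoupled equations
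\begin{equation}
\label{eq:pair}
\frac{\dd s_1}{\dd\theta}=\frac1{R(s_1,\theta)},\qquad\frac{\dd s_2}{\dd\theta}=\frac1{R(s_2,\theta)}.
\end{equation}
For $j=1,\ldots,m$, the solution $s_1=\sigma(\theta)$, $s_2=\sigma(\theta-j\pi)$ traces the curve
\[
\Gamma_j:\qquad\varphi=\tfrac12\sigma(\theta),\qquad r=r_j(\theta).
\]
By Lemma~\ref{lem:lock}(iii), these curves lie in $\mathbb U$ and are pairwise disjoint. Each closes for the first time when $\varphi$ has increased by $2\pi$, that is, when $\theta$ has increased by $4\pi K$. By~\eqref{eq:pair} and Lemma~\ref{lem:lock}(ii), both multipliers of $\Gamma_j$ equal $e^{-4\pi\alpha}<1$.

Now let $\delta\ge0$ be small. The functions
\[
G_i=\sin\big(\theta_i-\Theta(s_i)\big),\qquad i=1,2,
\]
are single-valued on $\mathbb U$ and depend smoothly on $\delta$, as does $\bff_\delta$. Where $G_i=0$ we have $\theta_i\equiv\Theta(s_i)$ modulo $\pi$, and therefore
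\begin{equation}
\label{eq:dG}
\dd G_i=\pm\big(\dd\theta_i-\Theta'(s_i)\,\dd s_i\big)=\pm\big(\dd\theta_i-R(s_i,\theta_i)\,\dd s_i\big).
\end{equation}
This is a non-zero multiple of $\omega_i$. For $\delta=0$, both $G_1$ and $G_2$ vanish on $\Gamma_j$, with independent differentials. By the implicit function theorem and compactness, for small $\delta$ the set $\{G_1=G_2=0\}$ contains a closed curve $\Gamma_j^\delta$ that depends smoothly on $\delta$ and equals $\Gamma_j$ at $\delta=0$. Along it, $\dd G_1$ and $\dd G_2$ remain independent. By~\eqref{eq:field} and~\eqref{eq:dG}, the field $\bff_\delta$ is non-zero and tangent to $\Gamma_j^\delta$. So $\Gamma_j^\delta$ is a cycle. By continuity, these $m$ cycles are distinct and stable hyperbolic for small $\delta$.

It remains to prove algebraicity. By Lemma~\ref{lem:lock}(i), $G_i$ is a positive multiple of
\[
h_i=(p_i^2+q_i^2)^K\big(u_i\,w'(s_i)-Kv\,w(s_i)\big).
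\]
This is a polynomial in $\eta_1,\eta_2,\eta_3$, because $w\in\mathcal T_K$ and $e^{\pm\ii s_i}=(q_i\pm\ii p_i)^2/(p_i^2+q_i^2)$. Hence $\Gamma_j^\delta$ lies in the set $\{h_1=h_2=0,\ \dd h_1\wedge\dd h_2\ne0\}$, which is semialgebraic of dimension one.
\end{proof}

\begin{theorem}
\label{th:poly}
For every $m\ge1$ there is a \emph{DS} in $\R^3$ of degree at most $39$, of the form $\dd\bxi/\dd t=\bxi+O(\|\bxi\|^2)$, with at least $m$ stable hyperbolic algebraic limit cycles.
\end{theorem}

\begin{proof}
Take $c^{-1}\bff_\delta$ with small $\delta>0$, and apply Lemmas~\ref{lem:star} and~\ref{lem:cycles}.
\end{proof}

\begin{corollary}
\label{cor:poly}
$H_a(3,39)=H_a^c(3,42)=\infty$, even if only stable hyperbolic cycles are counted.
\end{corollary}

\begin{proof}
For the chemical case we argue as in~\cite{CE}: translate the cycles into $\R^3_>$ and multiply the vector field by $x_1x_2x_3$. The result is a CDS, and Lemma~\ref{lem:transfer} applies.
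\end{proof}

\section{Algebraic limit cycles in reversible chemical dynamical systems}
\label{sec:4}

Throughout this section, $N\ge2$ and $D\ge2$, and we consider a DS in $\R^N$ of the form
\begin{equation}
\label{eq:star}
\frac{\dd\bxi}{\dd t}=\bff(\bxi)=\bxi+\sum_{j=2}^D\bff_j(\bxi),
\end{equation}
where $\bff_j$ is homogeneous of degree $j$ and may be zero. We show that its dynamics on any compact set not containing the origin is reproduced exactly by a reversible network that depends only on $N$ and $D$.

\subsection{Reversible systems with three species}

Define
\begin{equation}
\label{eq:b}
b(\bx)=(1+x_1+\cdots+x_N)^{N+1}-(N+1)^{N+1}x_1\cdots x_N,\qquad\by=\bx-\one.
\end{equation}
By the inequality of arithmetic and geometric means, $b>0$ on the closed positive orthant, except at $\one$. Near this point,
\begin{equation}
\label{eq:b2}
b=\frac{(N+1)^{N+1}}2\Big(\|\by\|^2-\frac{(y_1+\cdots+y_N)^2}{N+1}\Big)+O(\|\by\|^3),
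\end{equation}
and the quadratic part is positive definite. The polynomial $b$ is an analogue in $N$ variables of the buffered polynomials of~\cite{PEGC}, where the product of such a polynomial with $\one-\bx$ is used to obtain reversibility. We use it also to define the inversion
\begin{equation}
\Phi_\varepsilon(\bx)=\frac{\varepsilon\,\by}{b(\bx)},\qquad\varepsilon>0.
\end{equation}
For small $\varepsilon$, this map sends the boundary of the orthant close to the origin, where~\eqref{eq:star} is nearly linear.

\begin{theorem}
\label{th:inversion}
Let $\mathbb K\subset\R^N\setminus\{\mathbf0\}$ be compact, let $n=(N+1)D+1$, and define
\begin{equation}
\label{eq:g}
\bg_\varepsilon(\bx)=b^D(\one-\bx)-\sum_{j=2}^D\varepsilon^{j-1}b^{D-j}\Big[(b-\by\cdot\nabla b)\,\bff_j(\by)+\big(\nabla b\cdot\bff_j(\by)\big)\,\by\Big].
\end{equation}
For every sufficiently small $\varepsilon>0$, the following statements hold.
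\begin{itemize}
\item[\emph{(i)}] The system $\dd\bx/\dd t=\bg_\varepsilon(\bx)$ is generated by $\mathcal R_{N,n}$ with positive rate coefficients.
\item[\emph{(ii)}] The map $\Phi_\varepsilon$ is a diffeomorphism from a punctured ball $\mathbb B\subset(0,2)^N$ centered at $\one$ onto an open set containing $\mathbb K$. On $\mathbb B$, the field $D\Phi_\varepsilon\,\bg_\varepsilon$ is a positive multiple of $\bff\circ\Phi_\varepsilon$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) The $i$-th component of $\bg_0=b^D(\one-\bx)$ restricts to $(1+\sum_{k\ne i}x_k)^{n-1}$ on $x_i=0$. Its homogeneous part of degree $n$ is $-x_i(x_1+\cdots+x_N)^{n-1}$. So $\bg_0$ satisfies~\eqref{eq:stencil}. The $j$-th term of the sum in~\eqref{eq:g} has degree at most
\[
(N+1)(D-j)+(N+1)+j=n-N(j-1)<n.
\]
It therefore does not affect the last two conditions in~\eqref{eq:stencil}. The first condition consists of finitely many strict inequalities, so it persists for small $\varepsilon$. Lemma~\ref{lem:stencil} gives (i).

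(ii) By~\eqref{eq:b2}, there is $0<a<1$ such that $b>0$ and $\by\cdot\nabla b-b>0$ for $0<\|\by\|\le a$. Let $\mathbb B=\{0<\|\by\|<a\}$. The map $\Phi_\varepsilon$ preserves the direction of $\by$. Along each ray, $\|\by\|/b$ has derivative $(b-\by\cdot\nabla b)/b^2<0$ with respect to $\|\by\|$, and it tends to infinity as $\by\to\mathbf0$. Hence $\Phi_\varepsilon$ is a diffeomorphism from $\mathbb B$ onto an open set containing $\{\|\bxi\|>C\varepsilon\}$, where $C=a/\min_{\|\by\|=a}b$. For small $\varepsilon$, this set contains $\mathbb K$.

For $\bz\in\R^N$, put $W\bz=(b-\by\cdot\nabla b)\bz+(\nabla b\cdot\bz)\by$. Then $W\by=b\,\by$ and $\nabla b\cdot W\bz=b\,\nabla b\cdot\bz$. The first identity and the homogeneity of the $\bff_j$ show that
\[
\bg_\varepsilon=-\varepsilon^{-1}b^D\,W(\bff\circ\Phi_\varepsilon).
\]
The second gives
\[
D\Phi_\varepsilon\,W\bz=\frac\varepsilon b\Big(W\bz-\frac{\nabla b\cdot W\bz}{b}\,\by\Big)=\frac\varepsilon b\,(b-\by\cdot\nabla b)\,\bz.
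\]
Consequently $D\Phi_\varepsilon\,\bg_\varepsilon=b^{D-1}(\by\cdot\nabla b-b)\,\bff\circ\Phi_\varepsilon$, and the scalar factor is positive on $\mathbb B$.
\end{proof}

\begin{theorem}
\label{th:three}
For every $m\ge1$, there are positive rate coefficients for which the reversible three-species network $\mathcal R_{3,157}$ has at least $m$ stable hyperbolic algebraic limit cycles in $\R^3_>$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{th:inversion}, with $N=3$ and $D=39$, to the system of Theorem~\ref{th:poly}. Take for $\mathbb K$ the union of its $m$ cycles, which does not contain the equilibrium at the origin. Then $n=4\cdot39+1=157$, and Lemma~\ref{lem:transfer} completes the proof.
\end{proof}

\begin{corollary}
$H_{a,r}^c(3,n)=\infty$ for every $n\ge157$.
\end{corollary}

\subsection{Reversible bimolecular systems}

We now lower the degree to two by increasing the number of species. Consider a molecule with $N$ types of modification sites and $d$ sites of each type. Let $Z_\gamma$, for $\gamma\in I=\{0,\ldots,d\}^N$, be the form in which $\gamma_i$ sites of type $i$ are modified. Let $\mathcal B_{N,d}$ be the network in which each form catalyzes each modification and its reverse:
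\begin{equation}
\label{eq:B}
Z_\gamma+Z_\mu\;\rightleftharpoons\;Z_{\gamma+\be_i}+Z_\mu,\qquad\gamma,\mu\in I,\quad i=1,\ldots,N,\quad\gamma_i<d.
\end{equation}
The total concentration is conserved. As usual for such networks, isolation, hyperbolicity and stability of cycles refer to a stoichiometric class, which we take to be $\Sigma=\{\bz:\sum_\gamma z_\gamma=1\}$.

The next proof rests on the fact that binomial distributions form an attracting invariant manifold for independently switching sites, which is known from the theory of ion channels~\cite{Keener}.

\begin{lemma}
\label{lem:bi}
There is an integer $d$, depending only on $N$ and $D$, with the following property. For every \emph{DS}~\eqref{eq:star} and every compact $\mathbb K\subset\R^N\setminus\{\mathbf0\}$, there are positive rate coefficients for $\mathcal B_{N,d}$ such that distinct cycles of~\eqref{eq:star} in $\mathbb K$ give distinct positive cycles of the network in $\Sigma$. This correspondence preserves algebraicity, hyperbolicity and stable hyperbolicity.
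\end{lemma}

\begin{proof}
In the variable $\bu=\bx/2$, the system of Theorem~\ref{th:inversion} reads
\[
\frac{\dd u_i}{\dd t}=\tfrac12(1-2u_i)\,b(2\bu)^D+\phi_i(\bu),
\]
where $\phi_i$ has degree at most $n$ and its coefficients tend to zero with $\varepsilon$. We rewrite it as
\begin{equation}
\label{eq:gates}
\frac{\dd u_i}{\dd t}=(1-u_i)\,g_i^+(\bu)-u_i\,g_i^-(\bu),
\end{equation}
where
\[
g_i^+=\tfrac12b(2\bu)^D+u_i+\phi_i,\qquad g_i^-=\tfrac12b(2\bu)^D+1-u_i-\phi_i.
\]
For $d\ge n$, expand $g_i^\pm=\sum_{\mu\in I}g^\pm_{i,\mu}B_\mu$ in the Bernstein basis
\[
B_\mu(\bu)=\prod_{i=1}^N\binom d{\mu_i}u_i^{\mu_i}(1-u_i)^{d-\mu_i}.
\]
The coefficient of $B_\mu$ in a monomial $\bu^\kappa$ is $\prod_i\binom{\mu_i}{\kappa_i}/\binom d{\kappa_i}$, which equals $(\mu/d)^\kappa+O(1/d)$ uniformly in $\mu$. When $\phi_i=0$, the polynomials $g_i^\pm$ depend only on $N$ and $D$ and are positive on $[0,1]^N$. We can therefore fix $d=d(N,D)$ so that all their Bernstein coefficients are positive. With this $d$, all $g^\pm_{i,\mu}$ are positive once $\varepsilon$ is small.

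Give the reactions~\eqref{eq:B} the forward rate coefficients $(d-\gamma_i)g^+_{i,\mu}$ and the backward rate coefficients $(\gamma_i+1)g^-_{i,\mu}$. Put $G_i^\pm=\sum_\mu g^\pm_{i,\mu}z_\mu$. The mass-action system is $\dd\bz/\dd t=\sum_i(G_i^+L_i^++G_i^-L_i^-)\bz$, where
\[
(L_i^+\bz)_\gamma=(d-\gamma_i+1)z_{\gamma-\be_i}-(d-\gamma_i)z_\gamma,\qquad
(L_i^-\bz)_\gamma=(\gamma_i+1)z_{\gamma+\be_i}-\gamma_iz_\gamma,
\]
and entries with indices outside $I$ are zero. The vector $\bB(\bu)=(B_\gamma(\bu))_{\gamma\in I}$ satisfies $L_i^+\bB=(1-u_i)\partial_i\bB$ and $L_i^-\bB=-u_i\partial_i\bB$. Differentiating these identities gives
\begin{equation}
\label{eq:LB}
L_i^+\partial^\kappa\bB=(1-u_i)\partial_i\partial^\kappa\bB-\kappa_i\partial^\kappa\bB,\qquad
L_i^-\partial^\kappa\bB=-u_i\partial_i\partial^\kappa\bB-\kappa_i\partial^\kappa\bB.
\end{equation}

For each $\bu$, the vectors $\partial^\kappa\bB(\bu)$ with $\kappa\in I$ form a basis of $\R^I$, by Taylor's formula and the linear independence of the $B_\gamma$. Moreover, $\sum_\gamma B_\gamma=1$ and $\sum_\gamma\gamma_iB_\gamma=d\,u_i$. Hence every $\bz\in\Sigma$ can be written uniquely as
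\[
\bz=\bB(\bu)+\sum_{\kappa\in I,\ |\kappa|\ge2}c_\kappa\,\partial^\kappa\bB(\bu),
\]
with $u_i=d^{-1}\sum_\gamma\gamma_iz_\gamma$. By~\eqref{eq:LB}, in the coordinates $(\bu,c)$ on $\Sigma$ the mass-action system is
\begin{equation}
\frac{\dd u_i}{\dd t}=(1-u_i)G_i^+-u_iG_i^-,\qquad
\frac{\dd c_\kappa}{\dd t}=-c_\kappa\sum_{i=1}^N\kappa_i\,(G_i^++G_i^-).
\end{equation}
The manifold $\{c=0\}$ is invariant. On it $G_i^\pm=g_i^\pm(\bu)$, so the flow there is~\eqref{eq:gates}. Thus the injective polynomial map $\bB$ sends cycles of~\eqref{eq:gates} in $(0,1)^N$ to positive cycles in $\Sigma$, and it sends algebraic cycles to algebraic cycles. The linearization along such a cycle is block triangular, and the additional multipliers are
\[
\exp\Big(-\oint\sum_i\kappa_i(g_i^++g_i^-)\,\dd t\Big)<1.
\]
Theorem~\ref{th:inversion}(ii) and Lemma~\ref{lem:transfer} complete the proof.
\end{proof}

Theorem~\ref{th:poly} and Lemma~\ref{lem:bi} give the following result.

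\begin{theorem}
\label{th:bi}
There is an integer $d$ such that, for every $m\ge1$, the reversible, bimolecular and mass-conserving network $\mathcal B_{3,d}$ has at least $m$ positive stable hyperbolic algebraic limit cycles in $\Sigma$ for suitable positive rate coefficients.
\end{theorem}

\section{A system with infinitely many algebraic limit cycles}
\label{sec:5}

So far the rate coefficients have depended on the number of cycles. To obtain infinitely many cycles in one system, we use Picard's case of the sixth Painlev\'e equation,
\begin{equation}
\label{eq:PVI}
\frac{\dd^2q}{\dd\tau^2}=F\Big(\tau,q,\frac{\dd q}{\dd\tau}\Big),
\end{equation}
where
\[
F(\tau,q,p)=\frac12\Big(\frac1q+\frac1{q-1}+\frac1{q-\tau}\Big)p^2-\Big(\frac1\tau+\frac1{\tau-1}+\frac1{q-\tau}\Big)p+\frac{q(q-1)}{2\tau(\tau-1)(q-\tau)}.
\]
We need the following classical facts, for which we refer to Mazzocco~\cite[Section~2]{Mazzocco}. For $\tau\in\C\setminus\{0,1\}$, let $\wp_\tau$ be the Weierstrass function for which $\wp_\tau+(\tau+1)/3$ takes the values $0,1,\tau$ at the three half-periods.
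\begin{itemize}
\item[(P1)] The period lattice of $\wp_\tau$ has a basis $\varpi_1(\tau),\varpi_2(\tau)$ formed by linearly independent solutions of $\tau(1-\tau)\varpi''+(1-2\tau)\varpi'-\varpi/4=0$. Its monodromy group is generated by
$M_0=\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ and $M_1=\left(\begin{smallmatrix}1&-2\\0&1\end{smallmatrix}\right)$.
\item[(P2)] For constant $\nu=(\nu_1,\nu_2)\in\C^2$, the function
\[
q(\tau;\nu)=\wp_\tau\big(\nu_1\varpi_1(\tau)+\nu_2\varpi_2(\tau)\big)+\frac{\tau+1}3
\]
solves~\eqref{eq:PVI} wherever $q\ne0,1,\tau,\infty$.
\end{itemize}
Picard already knew that these solutions are algebraic for rational $\nu$. We turn them into real hyperbolic cycles by moving $\tau$ around a suitable loop.

\begin{lemma}
\label{lem:Picard}
There is a \emph{DS} of the form~\eqref{eq:star} in $\R^6$ that has infinitely many hyperbolic algebraic limit cycles in a compact subset of $\R^6\setminus\{\mathbf0\}$.
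\end{lemma}

\begin{proof}
\emph{The flow.} The matrix $M_0M_1^{-1}$ has trace $6$. Choose a loop in $\C\setminus\{0,1\}$ with this monodromy, and replace it by a homotopic loop given by a complex trigonometric polynomial $\tau(\varphi)$. On
\[
\mathbb M=\{(\varphi,q,p)\in(\R/2\pi\Z)\times\C^2:\ q\ne0,1,\tau(\varphi)\},
\]
consider the real flow
\begin{equation}
\label{eq:loop}
\frac{\dd\varphi}{\dd t}=1,\qquad\frac{\dd q}{\dd t}=\tau'(\varphi)\,p,\qquad\frac{\dd p}{\dd t}=\tau'(\varphi)\,F(\tau(\varphi),q,p).
\end{equation}
Let $\Psi_\varphi(\nu)$ be the value of $(q,\dd q/\dd\tau)$ for the solution in (P2), continued along the loop up to $\varphi\in\R$. By (P1), there is $A\in SL_2(\Z)$ with trace $6$ such that
\begin{equation}
\label{eq:mono}
\Psi_{\varphi+2\pi}(\nu)=\Psi_\varphi(A\nu),\qquad\Psi_\varphi(\nu+\ell)=\Psi_\varphi(\nu)\quad\text{for }\ell\in\Z^2.
\end{equation}
The eigenvalues of $A$ are $\Lambda^{\pm1}$, where $\Lambda=3+2\sqrt2$.

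Let $\nu\in\R^2\setminus\frac12\Z^2$. Then $\nu_1\varpi_1+\nu_2\varpi_2$ is never a period or a half-period. So $(\varphi,\Psi_\varphi(\nu))$ is a solution of~\eqref{eq:loop} that stays in $\mathbb M$ for all $\varphi$. At such a point $\nu$, the complex Jacobian determinant of $\Psi_0$ is
\[
\wp_\tau'(\nu_1\varpi_1+\nu_2\varpi_2)^2\,(\varpi_1\varpi_2'-\varpi_2\varpi_1')\ne0.
\]

\emph{The cycles.} Suppose in addition that $\nu$ is rational. Then $A^k\nu\equiv\nu$ modulo $\Z^2$ for some $k\ge1$, and the solution is periodic. By~\eqref{eq:mono}, the local biholomorphism $\Psi_0$ conjugates the map $\tilde\nu\mapsto\nu+A^k(\tilde\nu-\nu)$ of $\C^2$ to the time-$2\pi k$ map of the section $\varphi=0$. The latter is an iterate of the first-return map of the cycle, which is therefore hyperbolic.

Let $l$ be a common denominator of $\nu_1$ and $\nu_2$. Along the cycle, $q$ is the abscissa of a point of the elliptic curve $y^2=q(q-1)(q-\tau)$ whose order divides $l$ and exceeds $2$. These abscissae are the roots of a division polynomial $\psi(\tau,q)$, and the roots are simple for $\tau\ne0,1$. So the cycle lies in the set
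\[
\psi(\tau(\varphi),q)=0,\qquad\psi_\tau(\tau(\varphi),q)+p\,\psi_q(\tau(\varphi),q)=0.
\]
In the variables $(\cos\varphi,\sin\varphi,q,p)$ this set is semialgebraic, with finite fibers over the circle. It has dimension one, so the cycle is algebraic.

\emph{Infinitely many cycles in a compact set.} Write $(1,0)=\be_++\be_-$, where $A\be_\pm=\Lambda^{\pm1}\be_\pm$. The eigenlines of $A$ contain no non-zero rational vector, so $\be_\pm\ne\mathbf0$. Put
\[
\mu^{(k)}=(A^k-I)^{-1}(\be_++\be_-),\qquad\nu^{(k)}=(1/3,0)+\mu^{(k)}.
\]
These vectors are rational, $A^k\mu^{(k)}\equiv\mu^{(k)}$ modulo $\Z^2$, and
\[
A^j\mu^{(k)}=\frac{\Lambda^{j-k}\be_+-\Lambda^{-j}\be_-}{1-\Lambda^{-k}},\qquad0\le j<k.
\]
As $k\to\infty$, these points approach the compact set $E=\{\mathbf0\}\cup\{\Lambda^{-j}\be_+,-\Lambda^{-j}\be_-:j\ge0\}$, uniformly in $j$. Let $O$ be the finite, $A$-invariant set of points of order $3$ in $\R^2/\Z^2$. Since $\mathbf0$ is the only rational point of $E$, the compact set $O+E$ is disjoint from $\frac12\Z^2/\Z^2$. Choose a compact neighborhood $\mathcal C$ of $O+E$ with the same property. For all large $k$, the $A$-orbit of $\nu^{(k)}$ lies in $\mathcal C$. The corresponding cycle then lies in the compact set
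\[
\{(\varphi,\Psi_\varphi(\nu)):0\le\varphi\le2\pi,\ \nu\in\mathcal C\}\subset\mathbb M.
\]
The rational points $\nu^{(k)}$ converge to the irrational point $(1/3,0)-\be_-$, so they take infinitely many values modulo $\Z^2$. The function $\wp_\tau$ is at most two-to-one modulo its periods, and each cycle meets $\varphi=0$ in finitely many points. We therefore obtain infinitely many distinct cycles.

\emph{The polynomial system.} Set $(\xi_1,\xi_2)=(\cos\varphi,\sin\varphi)$, $q=\xi_3+\ii\xi_4$ and $p=\xi_5+\ii\xi_6$, and write $\tau$ and $\tau'$ as polynomials in $\xi_1,\xi_2$. Write the first equation of~\eqref{eq:loop} as $\dd\xi_1/\dd t=-\xi_2$, $\dd\xi_2/\dd t=\xi_1$. Multiplying the system by $|\tau(\tau-1)q(q-1)(q-\tau)|^2$, which is positive on $\mathbb M$, gives a polynomial field $\tilde\bff$ on $\R^6$ with first integral $\varrho=\xi_1^2+\xi_2^2$. Define
\[
\bff=\varrho\,\tilde\bff+(1-\varrho)\,\bxi.
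\]
This field has the form~\eqref{eq:star} and equals $\tilde\bff$ on $\{\varrho=1\}$. It satisfies $\dd\varrho/\dd t=2\varrho(1-\varrho)$. Hence all the cycles above are cycles of $\bff$, and the additional multiplier of a cycle of period $T$ is $e^{-2T}<1$.
\end{proof}

\begin{theorem}
\label{th:infinite}
There is a reversible \emph{CDS} with six species that has infinitely many hyperbolic algebraic limit cycles in a compact subset of $\R^6_>$. There is also a reversible, bimolecular and mass-conserving system that has infinitely many positive hyperbolic algebraic limit cycles in one stoichiometric class.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{th:inversion} and Lemma~\ref{lem:transfer} to the system of Lemma~\ref{lem:Picard} for the first statement, and Lemma~\ref{lem:bi} for the second.
\end{proof}

\section{Discussion}
\label{sec:6}

We have shown that, from three species on, the degree of a system does not bound the number of its algebraic limit cycles. Requiring the cycles to be stable and the network to be reversible does not restore a bound. With more species, neither does requiring bimolecular reactions and conservation of mass. The cycles of Section~\ref{sec:3} are cut out by the polynomials $h_1$ and $h_2$, whose degrees grow with $K$, while $K$ enters the vector field only through its coefficients. This is how the construction escapes the Harnack bound that governs those of~\cite{Christopher,CE,PEGC}.

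The results have three limitations. They do not improve the planar bounds, and we do not settle the planar problems posed in~\cite{PEGC}. The degrees $39$, $42$ and $157$ are what the construction gives, and we have not tried to minimize them or the size of the bimolecular network. Finally, the stable cycles are weakly attracting and lie close together, so the networks are not proposed as practical designs. The second limitation leads to the following question.

\medskip
\textbf{Problem 1}. \emph{Find the least $n$ with $H_a(3,n)=\infty$, and the least $n$ with $H_{a,r}^c(3,n)=\infty$.}
\medskip

The flow~\eqref{eq:loop} has five real dimensions, while no planar system has infinitely many algebraic limit cycles.

\medskip
\textbf{Problem 2}. \emph{Is there a polynomial system in $\R^3$ or $\R^4$ with infinitely many hyperbolic algebraic limit cycles?}
\medskip

The cycles of Theorem~\ref{th:infinite} are of saddle type, and Theorem~\ref{th:three} provides only finitely many stable cycles for each choice of rate coefficients.

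\medskip
\textbf{Problem 3}. \emph{Is there a polynomial system, in any dimension, with infinitely many stable algebraic limit cycles?}

\end{document}
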